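\documentclass[11pt]{article}

\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\dP}{d_{\mathrm{Pr}}}
\DeclareMathOperator{\Card}{Card}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{A short proof of the law of large numbers for\\
Crump--Mode--Jagers processes with interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Foutel-Rodier and Schertzer proved a law of large numbers for the
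    genealogy of a Crump--Mode--Jagers process in which births are
    accepted with a probability depending on the current age structure.
    We give a short, self-contained proof of their theorem under the same
    assumptions. The interacting population is enclosed between two
    populations without interaction, and an induction halves the width of
    the enclosure at each step. A single Gr\"onwall estimate drives this
    induction and also solves the limit equation. The convergence
    obtained is almost sure.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

In a Crump--Mode--Jagers (CMJ) process, the ages at which an individual
has children form an arbitrary point process \cite{jagers}. To describe
effects such as the depletion of susceptibles during an epidemic,
Foutel-Rodier and Schertzer \cite{FRS} let the population decide,
through its age structure, how likely each birth is to take place. They
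showed that the empirical law of the family trees of $N$ ancestors
converges to the law of a time-inhomogeneous branching tree.

The natural strategy, that of propagation of chaos \cite{sznitman}, is to
build the interacting trees and their limits from the same noise. The
difficulty is to bound the discrepancy, since a general point process does
not provide a stochastic differential equation to which Gr\"onwall's
inequality could be applied. In \cite{FRS}, which contains the only earlier
proof known to us, this is done by exploring the births one by one, with
five types of particles, and by dominating the discrepancy up to a stopping
time by a self-exciting CMJ process with immigration.

The purpose of this note is to show that none of these constructions is
needed. Raising the acceptance probabilities can only enlarge the
population, and this is true for each realisation, even if these
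probabilities are random. It is therefore enough to understand
\emph{deterministic} acceptance probabilities. For those the trees are
independent, and Gr\"onwall's inequality applies to their mean.

\subsection{Crump--Mode--Jagers processes with interaction}

We recall the model of \cite{FRS}. Let $\mathcal{U}$ be the set of finite
words of positive integers, $\mathcal{U}_i$ the set of words beginning with
$i$, and $\mathcal{F}_N = \mathcal{U}_1 \cup \dots \cup \mathcal{U}_N$. We
write $\abs{v}$ for the length of $v$, and $w \preceq v$ if $w$ is a prefix
of $v$. The words of length one are the \emph{ancestors}.

Fix a simple point process $\mathcal{P}$ and a probability density $g$, both
on $(0,\infty)$. Consider independent variables: copies $\mathcal{P}_v$ of
$\mathcal{P}$ and uniform variables $\omega_v$ on $[0,1]$, for $v \in
\mathcal{U}$, and initial ages $A^0_i$ with density $g$, for $i \ge 1$.
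Ancestor $i$ is born at time $\sigma_i = -A^0_i$. The potential birth time
$\sigma_{vk}$ of the $k$-th child of $v$ is the $k$-th smallest positive
number of the form $\sigma_v + a$, with $a$ an atom of $\mathcal{P}_v$. It is
$\infty$ if there is no such number.

Call \emph{profile} any function $p \colon \R_+ \to [0,1]$. We say that $p$
\emph{keeps} $v$ if $\sigma_v < \infty$ and
\[
    \omega_w \le p(\sigma_w)
    \qquad \text{for all $w \preceq v$ with $\abs{w} \ge 2$.}
\]
In particular, ancestors are always kept. Set $\sigma^p_v = \sigma_v$ if $p$
keeps $v$, and $\sigma^p_v = \infty$ otherwise. The pruned trees and their
age structure are
\[
    \mathcal{T}^p_i = (\sigma^p_{iv})_{v \in \mathcal{U}},
    \qquad
    \mu^{N,p}_t = \frac{1}{N} \sum_{v \in \mathcal{F}_N}
    \indic_{\{\sigma^p_v < t\}} \delta_{t-\sigma_v}.
\]

Let $\mathcal{M}(\R_+)$ be the set of finite measures on $\R_+$, and fix
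$C \colon \R_+ \times \mathcal{M}(\R_+) \to [0,1]$. The \emph{CMJ process
with interaction} is the forest $\mathcal{F}_N$ pruned by the random profile
$c^N$ such that
\begin{equation} \label{eq:interaction}
    \forall t \ge 0, \quad c^N(t) = C\big(t, \mu^{N,c^N}_t\big).
\end{equation}
The right-hand side involves only births strictly before $t$. Under the
assumption below, $\mathcal{F}_N$ has almost surely finitely many potential
births in each bounded interval (Lemma~\ref{lem:mean} with $p \equiv 1$), so
\eqref{eq:interaction} determines $c^N$ by induction over the birth times. We
write $\sigma^N_v$, $\mathcal{T}^N_i$ and $\mu^N_t$ for the objects
associated with $p = c^N$. (Our $\mu^N_t$ is denoted by $\mu^N_{t^-}$ in
\cite{FRS}.)

\subsection{Non-linear branching processes}

If $c$ is a deterministic Borel profile satisfying the averaged version of
\eqref{eq:interaction},
\begin{equation} \label{eq:nonLinear}
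    \forall t \ge 0, \quad c(t) = C\big(t, \E[\mu^{1,c}_t]\big),
\end{equation}
then $\mathcal{T}^c_1$ is called a \emph{non-linear CMJ tree}. Let $\tau$ be
the density of the intensity measure of $\mathcal{P}$, and identify
non-negative functions in $\mathrm{L}^1(\R_+)$ with measures. The equation
associated with \eqref{eq:nonLinear} is
\begin{equation} \label{eq:main}
    (\partial_t + \partial_a) u_t(a) = 0, \qquad
    u_t(0) = C(t,u_t) \int_0^\infty u_t(a) \tau(a) \,\diff a, \qquad
    u_0 = g.
\end{equation}
As in \cite{FRS,webb}, a \emph{solution} is a family $(u_t)_{t \ge 0}$ of
non-negative elements of $\mathrm{L}^1(\R_+)$ such that, for every $t$ and
almost every $a$,
\begin{equation} \label{eq:weak}
    u_t(a) =
    \begin{dcases}
        C(t-a,u_{t-a}) \int_0^\infty u_{t-a}(s) \tau(s) \,\diff s
            & \text{if $a < t$,} \\
        g(a-t) & \text{if $a \ge t$.}
    \end{dcases}
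\end{equation}

\subsection{Main result}

Recall that the Prohorov distance $\dP(\mu,\nu)$ is the infimum of the
$\epsilon > 0$ such that $\mu(A) \le \nu(A^\epsilon) + \epsilon$ and $\nu(A)
\le \mu(A^\epsilon) + \epsilon$ for all closed sets $A$, where $A^\epsilon$
is the $\epsilon$-neighbourhood of $A$. It metrises weak convergence on
$\mathcal{M}(\R_+)$ \cite[Appendix~A2.5]{DVJ}. Our hypotheses are those of
\cite{FRS}.

\begin{assumption} \label{ass:main}
    \leavevmode
    \begin{enumerate}
        \item[(i)] The measure $\E[\mathcal{P}(\diff a)]$ has a bounded
            density $\tau$.
        \item[(ii)] The function $C$ is continuous, and for each $T > 0$
            there is $L = L(T) > 0$ such that
            $\abs{C(t,\mu) - C(t,\nu)} \le L \dP(\mu,\nu)$ for all
            $t \le T$ and $\mu, \nu \in \mathcal{M}(\R_+)$.
    \end{enumerate}
\end{assumption}

Trees take values in the space $\mathscr{T}$ of families $(s_v)_{v \in
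\mathcal{U}}$ in $\R \cup \{\infty\}$ that are non-decreasing for $\preceq$.
It carries the product topology, the point $\infty$ being isolated.

\begin{theorem} \label{thm:main}
    Under Assumption~\ref{ass:main}, equation \eqref{eq:main} has a unique
    solution $(u_t)_{t \ge 0}$. The profile $c(t) = C(t,u_t)$ defines a
    non-linear CMJ tree $\mathcal{T}' = \mathcal{T}^c_1$, and almost surely
    \[
        \frac{1}{N} \sum_{i=1}^N \delta_{\mathcal{T}^N_i}
        \longrightarrow \mathscr{L}(\mathcal{T}'),
        \qquad \text{as $N \to \infty$,}
    \]
    weakly on $\mathscr{T}$, where $\mathscr{L}(\mathcal{T}')$ is the law of
    $\mathcal{T}'$.
\end{theorem}

This is \cite[Theorem~1]{FRS}, with almost sure convergence in place of
convergence in law. The proof shows that $c^N$ eventually lies between two
deterministic \emph{barriers} $c \pm \delta_n$, where $\delta_n \to 0$. If
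this holds for some $n$, the population lies between the two populations
pruned by the barriers. These obey the classical law of large numbers, and
feeding this information back into \eqref{eq:interaction} gives the barriers
of rank $n+1$.

The ingredients have a history. Pruning a CMJ tree by a time-dependent
profile, and the resulting monotonicity, appear in the work of Ball,
Gonz\'alez, Mart\'inez and Slavtchova-Bojkova \cite{ball} on vaccination.
Enclosing an epidemic between two branching processes goes back to Whittle
\cite{whittle}, and barriers are used in \cite{demasi} to derive the
hydrodynamic limit of a branching system with selection. Treating a particle
system and its limit as instances of the same fixed point problem is Tanaka's
idea \cite{tanaka}. Holding \cite{holding} handles a random mean-field
coefficient by a law of large numbers that is uniform over a class of
deterministic ones; here monotonicity makes such uniformity unnecessary. The
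equation for the mean in Lemma~\ref{lem:mean} is known \cite{individual},
and the exponential weight in $\delta_n$ is Bielecki's \cite{bielecki}. Our
contribution is to combine these ideas in the induction of
Proposition~\ref{prop:barriers}. No result from these papers, or from
\cite{FRS}, is used in the proofs.

The same induction gives an almost sure form of \cite[Corollary~1]{FRS},
with no tightness argument.

\begin{corollary} \label{cor:ages}
    Under Assumption~\ref{ass:main}, for each $T > 0$, almost surely
    $\sup_{t \le T} \dP(\mu^N_t, u_t) \to 0$ as $N \to \infty$.
\end{corollary}

\subsection{Outline}

Section~\ref{S:limit} estimates how the mean of a pruned tree depends on the
profile, and deduces that \eqref{eq:main} is well-posed. The barriers are
built in Section~\ref{S:barriers}, and Section~\ref{S:proofs} turns them into
the convergence of the trees. Assumption~\ref{ass:main} is in force
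throughout.

\section{Well-posedness of the limit equation}
\label{S:limit}

Let $\beta$ be an upper bound for $\tau$, and set $\tau = 0$ on
$(-\infty,0]$. Given a Borel profile $p$, consider the linear renewal
equation
\begin{equation} \label{eq:renewal}
    b(t) = g(-t) \quad (t \le 0), \qquad
    b(t) = p(t) \int_{-\infty}^t b(s) \tau(t-s) \,\diff s \quad (t > 0).
\end{equation}
Solutions are required to be non-negative and integrable on each
$(-\infty,t]$.

\begin{lemma} \label{lem:mean}
    Equation \eqref{eq:renewal} has a unique solution $b^p$, which is the
    mean density of the finite birth times in $\mathcal{T}^p_1$. Hence
    $\E[\mu^{1,p}_t]$ has density $u^p_t(a) \coloneqq b^p(t-a)$. For any
    two Borel profiles $p$ and $q$,
    \begin{equation} \label{eq:stability}
        \forall t \ge 0, \quad
        \norm{u^p_t - u^q_t}_1
        \le \beta e^{\beta t} \int_0^t \abs{p(s) - q(s)} \,\diff s.
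    \end{equation}
\end{lemma}

\begin{proof}
    The variable $\sigma^p_v$ is independent of $\mathcal{P}_v$ and
    $(\omega_{vk})_{k \ge 1}$. So, given $\sigma^p_v = s < \infty$, the birth
    times of the kept children of $v$ have mean density $p(t)\tau(t-s)$ on
    $(0,\infty)$. The mean densities $b_n$ of the birth times in the
    successive generations of $\mathcal{T}^p_1$ are therefore
    \[
        b_0(t) = \indic_{\{t \le 0\}} g(-t), \qquad
        b_{n+1}(t) = \indic_{\{t > 0\}} p(t)
        \int_{-\infty}^t b_n(s) \tau(t-s) \,\diff s.
    \]
    By induction, $\int_{-\infty}^t b_n \le (\beta t)^n / n!$ for $t \ge 0$.
    Thus $b^p = \sum_n b_n$ solves \eqref{eq:renewal}, and
    $\int_{-\infty}^t b^p \le e^{\beta t}$.

    Now let $b$ be any solution of \eqref{eq:renewal} for the profile $q$,
    and let $H(t) = \int_0^t \abs{b^p - b}$. Since $b = b^p$ on
    $(-\infty,0]$, subtracting the two equations gives
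    \[
        \forall t > 0, \quad
        \abs{b^p(t) - b(t)}
        \le \beta e^{\beta t} \abs{p(t) - q(t)} + \beta H(t).
    \]
    Hence $(e^{-\beta t} H(t))' \le \beta \abs{p(t) - q(t)}$ almost
    everywhere, and $H(t) \le \beta e^{\beta t} \int_0^t \abs{p-q}$. Taking
    $q = p$ proves uniqueness, and taking $b = b^q$ proves
    \eqref{eq:stability}.
\end{proof}

We will use \eqref{eq:stability} only in the following form. Given $T > 0$,
let $L = L(T)$ and
\[
    K = L \beta e^{\beta T}, \qquad
    \delta_n(t) = 2^{-n} e^{2Kt}, \quad n \ge 0.
\]
The definition of $\dP$ gives $\dP(f,\tilde f) \le \norm{f - \tilde f}_1$ for
densities $f$ and $\tilde f$. So, if $\abs{p-q} \le \delta_n$ on $[0,T]$,
then
\begin{equation} \label{eq:halving}
    \forall t \le T, \quad
    L \dP(u^p_t, u^q_t)
    \le L \norm{u^p_t - u^q_t}_1
    \le K \int_0^t \delta_n(s) \,\diff s
    = \delta_{n+1}(t) - 2^{-n-1}.
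\end{equation}
The margin $2^{-n-1}$ will absorb the random fluctuations in
Section~\ref{S:barriers}.

\begin{proposition} \label{prop:wellPosed}
    Exactly one Borel profile $c$ satisfies \eqref{eq:nonLinear}, and
    $u = u^c$ is the unique solution of \eqref{eq:main}.
\end{proposition}

\begin{proof}
    Let $\Phi p(t) = C(t,u^p_t)$, so that \eqref{eq:nonLinear} reads
    $\Phi c = c$. By continuity of translations, $t \mapsto u^p_t$ is
    continuous in $\mathrm{L}^1(\R_+)$, so $\Phi p$ is a continuous profile.
    On any interval $[0,T]$, \eqref{eq:halving} shows that $\abs{p-q} \le
    \delta_n$ implies $\abs{\Phi p - \Phi q} \le \delta_{n+1}$. Since
    $\delta_0 \ge 1$, all Borel profiles $p$ and $q$ satisfy
    \[
        \abs{\Phi^n p - \Phi^n q} \le \delta_n \quad \text{on $[0,T]$.}
    \]
    Hence $\Phi$ has at most one fixed point. Taking $q = \Phi^m p$ shows that
    $\Phi^n p$ converges locally uniformly to a profile $c$, with
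    $\abs{\Phi^n p - c} \le \delta_n$ on $[0,T]$. Then
    $\abs{\Phi^{n+1} p - \Phi c} \le \delta_{n+1}$ on $[0,T]$, so
    $\Phi c = c$.

    Since $c(t) = C(t,u^c_t)$, equation \eqref{eq:renewal} for $b^c$ shows
    that $u^c$ satisfies \eqref{eq:weak}. Conversely, let $u$ be a solution of
    \eqref{eq:main}. Set $p(t) = C(t,u_t)$, and
    \[
        b(t) = g(-t) \quad (t \le 0), \qquad
        b(t) = p(t) \int_0^\infty u_t(a) \tau(a) \,\diff a \quad (t > 0).
    \]
    Then \eqref{eq:weak} says that $u_t = b(t - \cdot)$ almost everywhere. It
    follows that $b$ is integrable on each $(-\infty,t]$, that $p$ is
    continuous, and that $b$ solves \eqref{eq:renewal}. By
    Lemma~\ref{lem:mean}, $u = u^p$. Thus $\Phi p = p$, and $p = c$.
\end{proof}

From now on, $c$ and $u$ are those of Proposition~\ref{prop:wellPosed}.

\section{Construction of the barriers}
\label{S:barriers}

\subsection{Deterministic profiles}

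When $p$ is deterministic, the trees $(\mathcal{T}^p_i)_{i \ge 1}$ are i.i.d.,
and the usual proof of the Glivenko--Cantelli theorem applies.

\begin{lemma} \label{lem:LLN}
    For each deterministic Borel profile $p$ and each $T > 0$, almost surely
    \[
        \sup_{t \le T} \dP(\mu^{N,p}_t, u^p_t) \longrightarrow 0,
        \qquad \text{as $N \to \infty$.}
    \]
\end{lemma}

\begin{proof}
    For $s \in \R$, let $F_N(s) = \frac{1}{N} \Card\{v \in \mathcal{F}_N :
    \sigma^p_v < s\}$ and $F(s) = \int_{-\infty}^s b^p$. By
    Lemma~\ref{lem:mean} and the strong law of large numbers, almost surely
    $F_N(s) \to F(s)$ for all rational $s$. On this event, since $F_N$ is
    non-decreasing and $F$ is continuous, $F_N(s_N) \to F(s)$ whenever
    $s_N \to s$.

    The measures $\mu^{N,p}_t$ and $u^p_t$ have no atom at $0$, and for
    $a \ge 0$ they give mass $F_N(t-a)$ and $F(t-a)$ to $(a,\infty)$.
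    Therefore, if $t_N \to t$ along a subsequence, both $\mu^{N,p}_{t_N}$ and
    $u^p_{t_N}$ converge weakly to $u^p_t$ along that subsequence, and their
    distance tends to $0$. As $[0,T]$ is compact, this proves the claim.
\end{proof}

\subsection{Enclosing the interacting process}

Two order properties will be used. First, the lineage of an individual is
born no later than that individual, so for every realisation and for arbitrary
profiles,
\begin{equation} \label{eq:monotone}
    \text{if $p \le q$ on $[0,T]$, then $q$ keeps every $v$ with
    $\sigma_v \le T$ that $p$ keeps.}
\end{equation}
In that case $\mu^{N,p}_t \le \mu^{N,q}_t$ as measures, for $t \le T$. Second,
for finite measures,
\begin{equation} \label{eq:order}
    \mu^- \le \mu \le \mu^+ \quad \implies \quad
    \dP(\mu,\nu) \le \max_{\pm} \dP(\mu^\pm,\nu).
\end{equation}
Indeed, if $\epsilon$ exceeds this maximum, then $\mu(A) \le \mu^+(A) \le
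\nu(A^\epsilon) + \epsilon$ and $\nu(A) \le \mu^-(A^\epsilon) + \epsilon \le
\mu(A^\epsilon) + \epsilon$ for all closed $A$.

Fix $T > 0$, and define the barriers
\[
    c^-_n = (c - \delta_n) \vee 0, \qquad
    c^+_n = (c + \delta_n) \wedge 1.
\]

\begin{proposition} \label{prop:barriers}
    Almost surely, for every $n \ge 0$ there is a (random) $N_n$ such that
    \[
        \forall N \ge N_n, \quad
        c^-_n \le c^N \le c^+_n \quad \text{on $[0,T]$.}
    \]
\end{proposition}

\begin{proof}
    Fix a realisation for which the conclusion of Lemma~\ref{lem:LLN} holds
    for the countably many profiles $c^\pm_n$. We argue by induction on $n$.
    There is nothing to prove for $n = 0$, as $c^-_0 = 0$ and $c^+_0 = 1$.
    Given $N_n$, choose $N_{n+1} \ge N_n$ such that
    \[
        \forall N \ge N_{n+1}, \quad
        L \max_\pm \sup_{t \le T}
        \dP\big(\mu^{N,c^\pm_n}_t, u^{c^\pm_n}_t\big) \le 2^{-n-1}.
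    \]
    Let $N \ge N_{n+1}$ and $t \le T$. By the induction hypothesis and
    \eqref{eq:monotone},
    \[
        \mu^{N,c^-_n}_t \le \mu^N_t \le \mu^{N,c^+_n}_t.
    \]
    We apply \eqref{eq:order}, the triangle inequality, and then
    \eqref{eq:halving} with $p = c^\pm_n$ and $q = c$:
    \begin{equation} \label{eq:step}
        L \dP(\mu^N_t, u_t)
        \le L \max_\pm \dP\big(\mu^{N,c^\pm_n}_t, u_t\big)
        \le 2^{-n-1} + L \max_\pm \dP\big(u^{c^\pm_n}_t, u_t\big)
        \le \delta_{n+1}(t).
    \end{equation}
    By Assumption~\ref{ass:main}(ii),
    \[
        \abs{c^N(t) - c(t)} = \abs{C(t,\mu^N_t) - C(t,u_t)}
        \le \delta_{n+1}(t).
    \]
    Since $c^N$ takes values in $[0,1]$, this is the claim at rank $n+1$.
\end{proof}

\section{Completing the proofs}
\label{S:proofs}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The statements on $u$ and $c$ are contained in
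    Proposition~\ref{prop:wellPosed}. For the convergence, we compare
    $\mathcal{T}^N_i$ with $\mathcal{T}^c_i$. Fix $T > 0$ and let
    \[
        D_N(T) = \frac{1}{N} \Card\big\{ v \in \mathcal{F}_N :
        \sigma_v < T, \ \sigma^N_v \ne \sigma^c_v \big\}.
    \]
    For $N \ge N_n$, both $c^N$ and $c$ lie between $c^-_n$ and $c^+_n$ on
    $[0,T]$. An individual counted by $D_N(T)$ is kept by exactly one of $c^N$
    and $c$. By \eqref{eq:monotone}, it is kept by $c^+_n$ and not by $c^-_n$.
    Hence, by Lemma~\ref{lem:LLN} and \eqref{eq:halving}, almost surely
    \[
        D_N(T) \le \mu^{N,c^+_n}_T(\R_+) - \mu^{N,c^-_n}_T(\R_+)
        \xrightarrow[N \to \infty]{}
        \norm[\big]{u^{c^+_n}_T}_1 - \norm[\big]{u^{c^-_n}_T}_1
        \le \frac{2 \delta_{n+1}(T)}{L}.
    \]
    As $n$ is arbitrary, $D_N(T) \to 0$ almost surely.

    Choose positive weights $(\gamma_v)_{v \in \mathcal{U}}$ with sum $1$.
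    With the convention $\abs{\infty - \infty} = 0$, the distance
    \[
        \rho(s,s') = \sum_{v \in \mathcal{U}} \gamma_v
        \big( \abs{s_v - s'_v} \wedge 1 \big)
    \]
    induces the topology of $\mathscr{T}$, which is separable. If
    $\sigma_{iv} = \infty$, then $\sigma^N_{iv} = \sigma^c_{iv} = \infty$.
    Therefore
    \[
        \frac{1}{N} \sum_{i=1}^N \rho(\mathcal{T}^N_i, \mathcal{T}^c_i)
        \le D_N(T) + \frac{1}{N} \sum_{i=1}^N \sum_{v \in \mathcal{U}}
        \gamma_v \indic_{\{T \le \sigma_{iv} < \infty\}}.
    \]
    By the strong law of large numbers, the right-hand side converges almost
    surely to $\sum_v \gamma_v \P(T \le \sigma_{1v} < \infty)$. This tends to
    $0$ as $T \to \infty$ along the integers, so that
    \begin{equation} \label{eq:close}
        \frac{1}{N} \sum_{i=1}^N \rho(\mathcal{T}^N_i, \mathcal{T}^c_i)
        \longrightarrow 0 \qquad \text{almost surely.}
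    \end{equation}

    We conclude with two textbook facts about separable metric spaces. The
    empirical measures of an i.i.d.\ sequence almost surely converge weakly to
    its common law (Varadarajan's theorem, \cite[Theorem~11.4.1]{dudley}), and
    weak convergence of probability measures is equivalent to convergence of
    the integrals of all bounded Lipschitz functions
    \cite[Theorem~11.3.3]{dudley}. By the first, almost surely
    $\frac{1}{N} \sum_{i \le N} \delta_{\mathcal{T}^c_i} \to
    \mathscr{L}(\mathcal{T}')$. On the intersection of this event with that of
    \eqref{eq:close}, every bounded Lipschitz function $\phi$ satisfies
    \[
        \lim_{N \to \infty} \frac{1}{N} \sum_{i=1}^N \phi(\mathcal{T}^N_i)
        = \lim_{N \to \infty} \frac{1}{N} \sum_{i=1}^N \phi(\mathcal{T}^c_i)
        = \E[\phi(\mathcal{T}')].
    \]
    The second fact ends the proof.
\end{proof}

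\subsection{Convergence of the age structure}

\begin{proof}[Proof of Corollary~\ref{cor:ages}]
    By \eqref{eq:step}, the supremum is at most $\delta_{n+1}(T)/L$ as soon as
    $N \ge N_{n+1}$.
\end{proof}

Since $t \mapsto u_t$ is continuous, applying the corollary on $[0,T+1]$ gives
the same conclusion for the right-continuous version $\mu^N_{t^+}$ considered
in \cite{FRS}.

\end{document}
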